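\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,stmaryrd}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\wk}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\bK}{\mathbf K}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bd}{\mathbf d}
\newcommand{\Bup}{\mathbf B^{up}}
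\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dm}{\diamond}

\begin{document}
\title[Canonical bases and their braid symmetries]{Canonical bases of Kac--Moody quantum groups and their braid symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every symmetrizable Kac--Moody algebra $\lie g$ we construct a basis of $U_q(\lie g)$ which contains the dual canonical basis $\Bup$ and is permuted by the entire braid group. Such a basis was previously known in finite type. We deduce the conjecture of Berenstein and Greenstein that $T_w(\Bup)$ lies in their double canonical basis for every $w$ in the Weyl group, and we show that their stronger conjecture about arbitrary braids is false.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}

Let $\lie g$ be a symmetrizable Kac--Moody algebra with Weyl group $W$ and braid group $\Br$, and let $\Bup$ be the dual canonical basis of $U^+=U_q(\lie n^+)$. Berenstein and Greenstein proved in \cite[Theorem~1.7]{BG2} that the modified Lusztig symmetry $T_i$ sends $b\in\Bup$ to an element of $\Bup$ provided that $T_i(b)$ stays in $U^+$ (compare \cite{Lus2}). From this they obtained their results on the bases $\bB(w)$ of the quantum Schubert cells $U_q(w)$. They conjectured \cite[Remark~1.6(a)]{BG2} that, with no proviso, $T_w(\Bup)$ lies in the double canonical basis of $U_q(\lie g)$ introduced in \cite{BG1}.

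In finite type this is now known, because the whole double canonical basis is $\Br$-invariant. This was shown by Lu and Pan \cite{LP} in types ADE, using the basis of Qin \cite{Qin}, and by Chen, Lu, Pan, Ruan and Wang \cite[Theorem~D]{CLPRW} in all finite types. Here $\lie g$ is arbitrary, and we
\begin{itemize}
\item construct a basis of $U_q(\lie g)$ which contains $\Bup$ and is permuted by $\Br$;
\item prove the above conjecture, together with Conjectures~1.11 and~1.17 of \cite{BG1};
\item show that the double canonical basis need not contain the $\Br$-orbit of $\Bup$.
\end{itemize}

Put $v=q^{1/2}$. We work in the Drinfeld double $U$, generated over $\QQ(v)$ by the $E_i$, $F_i$ and a free abelian group $\bK=\la K_{+i},K_{-i}\ra$; see \S\ref{subs:prelim} for notation. Let $x\mapsto x^-$ be the isomorphism $U^+\to U^-$ with $E_i^-=F_i$. Each $z\in U$ has a unique expansion
\begin{equation}\label{eq:triang}
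z=\sum_{K\in\bK}K\dm z_K,\qquad z_K\in U^-U^+,
\end{equation}
where $K\dm z$ is $Kz$ rescaled by a power of $v$. For $x,y\in U^+$ define the \emph{Wick product} $\wk xy$ by expanding $yx^-$ in this way and discarding all terms which involve some $K_{-i}$. Then
$$
\Sigma=\{K\dm\wk b{b'}\,:\,K\in\bK,\ b,b'\in\Bup\}
$$
is a basis of $U$ (Lemma~\ref{lem:char}).

Outside finite type the matrix of the bar involution in $\Sigma$ can have denominators (\S\ref{subs:poles}), so Lusztig's Lemma does not apply in its usual form. However, this matrix has no poles at the fixed points $v=\pm1$ of the involution, and all other poles can be separated from their inverses. Call $S\subset\Qb\setminus\{0,\pm1\}$ a \emph{polarization} if it contains exactly one element of each pair $\{\zeta,\zeta^{-1}\}$. Let $R_S$ be the set of $f\in\Qb(v)$ which vanish at $\infty$ and have all their poles in $S\cup\{0\}$.

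\begin{theorem}\label{thm:exist}
Let $\sigma\in\Sigma$.
\begin{enumerate}[\rm(a)]
\item For each polarization $S$ there is a unique bar-invariant $C^S_\sigma\in\Qb(v)\otimes_{\QQ(v)}U$ such that $C^S_\sigma-\sigma\in\sum_{\sigma'\in\Sigma}R_S\,\sigma'$.
\item There is a finite set $Z=Z^{-1}\subset\Qb\setminus\{0,\pm1\}$ such that $C_\sigma^S$ depends only on $S\cap Z$. The arithmetic mean $C_\sigma$ of the $C^S_\sigma$ over all possible $S\cap Z$ is independent of $Z$ and belongs to $U$.
\end{enumerate}
\end{theorem}
The proof is in \S\ref{subs:pf-exist}. Our main result is the following.

\begin{theorem}\label{thm:main}
The set $\bC=\{C_\sigma:\sigma\in\Sigma\}$ is a $\QQ(v)$-basis of $U$. It consists of bar-invariant elements, contains $\Bup$ and $(\Bup)^-$, and satisfies
$$
T(\bC)=\bC\qquad\text{for all }T\in\Br.
$$
It is also preserved by the $\dm$-action of $\bK$, the anti-involution ${}^*$ and the Chevalley involution $\omega$. The image of $\bC$ in $U_q(\lie g)$ is a basis with the same properties.
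\end{theorem}

In particular, \cite[Theorem~1.7]{BG2} extends from the generators $T_i$ to all braids.

\begin{corollary}\label{cor:braid}
Let $T\in\Br$ act on $U_q(\lie g)$. If $b\in\Bup$ and $T(b)\in U^+$, then $T(b)\in\Bup$. The algebras $U^+\cap T(U^+)$ and $U^+\cap T(U_q(\lie b^-))$ are spanned by subsets of $\Bup$.
\end{corollary}
Both statements are established in \S\ref{subs:pf-main}. For $T=T_w$ the last assertion is due to Kimura \cite{Kim1,Kim2}.

Next we compare $\bC$ with the double canonical basis $\bB=\{K\dm(b^-\bullet b')\}$ of $U$, whose definition is recalled in \S\ref{subs:dcb}. For $J\subset I$ let $W_J$ and $\Br_J$ be the corresponding parabolic subgroups.

\begin{theorem}\label{thm:Tw}
Let $w\in W$, let $W_J$ be finite and let $T\in\Br_J$. Then $T_wT(\Bup)$ and $T_w^{-1}T(\Bup)$ are contained in $\bB$. In particular, $T_w(\Bup)\subset\bB$ for all $w\in W$.
\end{theorem}

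Put $U^-(w)=U^-\cap T_w^{-1}(\bK U^+)$. The next statement is \cite[Conjecture~1.17]{BG1} in full; \cite[Theorem~1.5]{BG2} deals with the elements having $b_1=1$.

\begin{corollary}\label{cor:schubert}
If $\ell(ww')=\ell(w)+\ell(w')$ and $b\in\bB(ww')$, then
$T_w^{-1}(b)=K_{0,|b_1|}^{-1}\dm(b_1^-\bullet b_2)$
for some $b_1\in\Bup$ with $b_1^-\in U^-(w)$ and some $b_2\in\bB(w')$.
\end{corollary}
These two results are proved in \S\ref{subs:pf-Tw}, where we also see that $\bC=\bB$ in finite type. On the way (\S\ref{subs:pf-star}) we obtain \cite[Conjecture~1.11]{BG1} for all $\lie g$.

\begin{theorem}\label{thm:star}
$(K\dm(b^-\bullet b'))^*=K^*\dm((b^*)^-\bullet b'^*)$ for all $K\in\bK$ and $b,b'\in\Bup$.
\end{theorem}

It was observed in \cite{BG1} that $\bB$ itself is not $\Br$-invariant in general. An element $z\in\bB$ is called tame there if $T_i(z)\in\bB$ for all $i$, and \cite[Conjecture~1.16]{BG1} predicts that the $\Br$-orbit of a tame element stays in $\bB$. All elements of $\Bup$ are tame, so the following result, proved in \S\ref{subs:counter}, refutes that prediction. It also shows that Theorem~\ref{thm:Tw} does not extend to all positive braids of length three.

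\begin{theorem}\label{thm:counter}
For the Cartan matrix $\left(\begin{smallmatrix}2&-3\\-3&2\end{smallmatrix}\right)$ there is $b\in\Bup$ of weight $6\alpha_1+2\alpha_2$ such that $T_2^2T_1(b)\notin\bB$.
\end{theorem}

\begin{remark}
\begin{enumerate}[\rm(a)]
\item The plan of showing that $T_i$ respects a standard lattice and then appealing to uniqueness comes from \cite{LP,CLPRW}. So does the idea of replacing the two steps in the definition of $\bB$ by one. Our Wick product plays the role of the iHopf realization used in \cite{CLPRW}. Theorem~\ref{thm:formula} below corresponds to the diagonal case of \cite[Theorem~A]{CLPRW}, which is proved there for all Kac--Moody types; we give a direct proof in our conventions. The new ingredient in Theorems~\ref{thm:exist} and~\ref{thm:main} is the treatment of denominators: regularity at $q=1$, followed by a Wiener--Hopf type splitting of the poles and by averaging.
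\item Kashiwara, Kim, Oh and Park \cite{KKOP} have an analogous invariance theorem for the global basis of a different algebra, the bosonic extension of $U^+$. We do not use it.
\item We do not know whether \cite[Conjecture~1.16]{BG1} holds in affine type.
\end{enumerate}
\end{remark}

\section{Definitions and properties of $\Bup$ and $\bB$}

\subsection{Preliminaries}\label{subs:prelim}
We follow the conventions of \cite{BG1,BG2}. Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix. Let $Q\supset Q^+$ be the root lattice and its positive cone, with the symmetric form $(\alpha_i,\alpha_j)=d_ia_{ij}$. Define $\eta\in\operatorname{Hom}(Q,\ZZ)$ by $\eta(\alpha_i)=d_i$. Put
$$
q_i=q^{d_i},\qquad c_i=q_i-q_i^{-1},\qquad (n)_{q_i}=(q_i^n-q_i^{-n})/c_i,\qquad X_i^{(n)}=X_i^n/(n)_{q_i}!.
$$
The algebra $U$ has generators $E_i$, $F_i$ and commuting invertible generators $K_{\pm i}$. They are subject to the quantum Serre relations and to
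$$
[F_i,E_j]=\delta_{ij}c_i(K_{+i}-K_{-i}),\qquad K_{\pm i}E_j=q_i^{\pm a_{ij}}E_jK_{\pm i},\qquad K_{\pm i}F_j=q_i^{\mp a_{ij}}F_jK_{\pm i}.
$$
Its quotient by the central elements $K_{+i}K_{-i}-1$ is $U_q(\lie g)$. We write elements of $\bK$ as $K_{\alpha,\beta}$, $\alpha,\beta\in Q$, where $K_{+i}=K_{\alpha_i,0}$ and $K_{-i}=K_{0,\alpha_i}$. The subgroup generated by the $K_{\pm i}$ with a fixed sign is $\bK_\pm$. A product of subsets of $U$ always stands for the linear span of products.

Let $|z|\in Q$ be the weight of a homogeneous element $z$, so that $|E_i|=\alpha_i=-|F_i|$. For $K=K_{\alpha,\beta}$ put $K\dm z=v^{-(\alpha-\beta,|z|)}Kz$. This is an action of $\bK$ on the space $U$, and
\begin{equation}\label{eq:diamond}
(K\dm z)z'=v^{(\alpha-\beta,|z'|)}K\dm(zz'),\qquad z'(K\dm z)=v^{-(\alpha-\beta,|z'|)}K\dm(z'z).
\end{equation}
We use three commuting involutions of $U$. The bar involution is the anti-automorphism which fixes all generators and sends $v$ to $v^{-1}$; after extension of scalars it fixes $\Qb$. The linear anti-automorphism ${}^*$ fixes $E_i$, $F_i$ and exchanges $K_{+i}$ with $K_{-i}$. The linear automorphism $\omega$ exchanges $E_i$ with $F_i$ and $K_{+i}$ with $K_{-i}$. Thus $x^-=\omega(x)$.

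\subsection{Braid symmetries and Schubert cells}\label{subs:braid}
Put $\theta_i=E_i/c_i$. By \cite[Theorem~1.13]{BG1}, $\Br$ acts on $U$ by automorphisms $T_i$ which commute with $\omega$ and are given by
$$
T_i(K_{\alpha,\beta})=K_{s_i\alpha,s_i\beta},\quad T_i(E_i)=K_{+i}^{-1}\dm F_i,\quad
T_i(E_j)=\!\!\sum_{r+s=-a_{ij}}\!\!(-1)^rq_i^{s+\frac12a_{ij}}\theta_i^{(r)}E_j\theta_i^{(s)}\quad(j\ne i).
$$
They commute with the bar involution, and ${}^*\circ T_i\circ{}^*=T_i^{-1}$. If $\varphi$ is $T_i$ or one of the three involutions, then $\varphi(K\dm z)=\varphi(K)\dm\varphi(z)$.

The algebra $U$ is graded by $Q\oplus Q$, with $\deg F_i=(\alpha_i,0)$, $\deg E_i=(0,\alpha_i)$ and $\deg K_{\pm i}=(\alpha_i,\alpha_i)$. The symmetry $T_i$ acts on degrees by $s_i\oplus s_i$, and the projection to $U_q(\lie g)$ is injective on each homogeneous component. Hence, for $x\in U^+$ and $T\in\Br$, the condition $T(x)\in U^+$ means the same in $U$ and in $U_q(\lie g)$. We may therefore use the following known facts in $U$.
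\begin{enumerate}[\rm(S1)]
\item If $\ell(ws_j)>\ell(w)$ then $T_w(E_j)\in U^+$ \cite[40.1.2]{Lus}. Applying ${}^*$ and $\omega$, we get $T_w^{-1}(F_j)\in U^-$ whenever $\ell(s_jw)>\ell(w)$.
\item Let $(i_1,\dots,i_m)$ be a reduced word for $w$. The ordered monomials in the elements $X_k=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})$ form a basis of $U_q(w)$. They have the same $\ZZ[v^{\pm1}]$-span as $\bB(w)=\Bup\cap U_q(w)$ \cite[\S1 and \S4.1]{BG2}.
\item $U^+=U_q(w)\,(U^+\cap T_w(U^+))$; see \cite[Theorem~1.1(1)]{Kim2} or \cite[Proposition~2.10]{Tan}.
\end{enumerate}
Since $T_w^{-1}(X_k)=T_{i_m}^{-1}\cdots T_{i_{k+1}}^{-1}(K_{-i_k}^{-1}\dm F_{i_k})$, facts (S1) and (S2) give
\begin{equation}\label{eq:negative}
T_w^{-1}(U_q(w))\subset\bK_-U^-(w).
\end{equation}

\subsection{The bilinear form and the lattices}\label{subs:form}
The facts in this subsection are taken from \cite[\S\S2.3--2.6]{BG2}. The operators $\partial_i,\partial_i^{op}$ on $U^+$ send $E_j$ to $\delta_{ij}$ and satisfy
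\begin{equation}\label{eq:leibniz}
\begin{aligned}
\partial_i(xy)&=v^{(\alpha_i,|y|)}\partial_i(x)y+v^{-(\alpha_i,|x|)}x\partial_i(y),\\
\partial_i^{op}(xy)&=v^{-(\alpha_i,|y|)}\partial_i^{op}(x)y+v^{(\alpha_i,|x|)}x\partial_i^{op}(y).
\end{aligned}
\end{equation}
Together with \eqref{eq:diamond} this yields
\begin{equation}\label{eq:comm}
[F_i,y]=c_i\big(K_{+i}\dm\partial_i(y)-K_{-i}\dm\partial_i^{op}(y)\big),\qquad y\in U^+.
\end{equation}
Let $\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$ be the braided coproduct of $U^+$. The $E_i$ are primitive, and $U^+\otimes U^+$ has the product $(x\otimes y)(x'\otimes y')=q^{(|y|,|x'|)}xx'\otimes yy'$. There is a nondegenerate symmetric form on $U^+$, written $\llparenthesis\cdot,\cdot\rrparenthesis$ in \cite{BG2}, such that $\la1,1\ra=1$ and
\begin{equation}\label{eq:form}
\begin{gathered}
\la x,yE_i\ra=c_i\la\partial_ix,y\ra,\qquad \la x,E_iy\ra=c_i\la\partial_i^{op}x,y\ra,\\
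\la x,yz\ra=v^{-(|y|,|z|)}\sum\la x_{(1)},y\ra\la x_{(2)},z\ra.
\end{gathered}
\end{equation}
In particular $\partial_i\partial_j^{op}=\partial_j^{op}\partial_i$. For $u\in U^+$ define $\partial_u$ by $\la\partial_ux,z\ra=\la x,zu\ra$. Then $\partial_{E_i}=c_i\partial_i$ and $\partial_{uu'}=\partial_u\partial_{u'}$.

Let $\bA=\ZZ[v^{\pm1}]$ and $\bA_0=\ZZ[q^{\pm1}]$. The $\bA$-algebra $U_\bA$ generated by the $\theta_i^{(n)}$ has Lusztig's canonical basis $\bB^{can}$, and $\Bup$ is the dual basis. Elements of $\Bup$ are bar-invariant and are permuted by ${}^*$. Their $\bA$-span $U^\bA$ is an algebra; more precisely, $v^{(|b|,|b'|)}bb'$ lies in the $\bA_0$-span of $\Bup$ for $b,b'\in\Bup$. By \eqref{eq:form}, $U^\bA$ is stable under $\partial_i$, $\partial_i^{op}$ and all $\partial_u$ with $u\in U_\bA$, and $\Delta(U^\bA)\subset U^\bA\otimes U^\bA$. Finally, with $\mu(\gamma)=v^{\frac12(\gamma,\gamma)+\eta(\gamma)}$,
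\begin{equation}\label{eq:orth}
\mu(|b|)^{-1}\la b,b'\ra\in\delta_{b,b'}+q^{-1}\ZZ[[q^{-1}]],\qquad b,b'\in\Bup.
\end{equation}

\subsection{Strings in $\Bup$}
Let $U_i=\ker\partial_i$ and ${}_iU=\ker\partial_i^{op}$. By \cite[\S38.1]{Lus},
\begin{equation}\label{eq:decomp}
U^+=\bigoplus_{r\ge0}U_iE_i^r=\bigoplus_{r\ge0}E_i^rU_i,\qquad T_i(U_i)={}_iU.
\end{equation}
By \cite[Theorem~1.7]{BG2} and its image under ${}^*$,
\begin{equation}\label{eq:BG}
T_i(\Bup\cap U_i)=\Bup\cap{}_iU.
\end{equation}
For homogeneous $x,y\in U^+$ put $x\star y=v^{(|x|,|y|)}xy$. The next lemma is a case of Kashiwara's multiplication formula \cite[Proposition~2.2]{Kas}. We include a proof in order to fix the normalization.

\begin{lemma}\label{lem:strings}
Let $L$ be the $\ZZ[q^{-1}]$-span of $\Bup$. Each of the families
$$
\{E_i^r\star b:r\ge0,\ b\in\Bup\cap{}_iU\},\qquad\{b\star E_i^r:r\ge0,\ b\in\Bup\cap U_i\}
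$$
is a $\ZZ[q^{-1}]$-basis of $L$ which coincides with $\Bup$ modulo $q^{-1}L$.
\end{lemma}
\begin{proof}
The two families are exchanged by ${}^*$, so we treat the first. For $x\neq0$ let $\varepsilon(x)$ be the largest $r$ with $(\partial_i^{op})^rx\ne0$. By \cite[Theorem~14.3.2]{Lus}, dualized as in \cite[\S2.6]{BG2}, the kernel of each power of $\partial_i^{op}$ is spanned by a part of $\Bup$. Moreover, $b'\mapsto(\varepsilon(b'),(\partial_i^{op})^{(\varepsilon(b'))}b')$ is a bijection from $\Bup$ to $\ZZ_{\ge0}\times(\Bup\cap{}_iU)$. Let $b_r$ be the preimage of $(r,b)$, and let $u=E_i^r\star b$.

By \eqref{eq:leibniz}, $(\partial_i^{op})^{(r)}u=b$. Hence $u=b_r+\sum_{\varepsilon(b')<r}f_{b'}b'$, and $f_{b'}\in\bA_0$ by \S\ref{subs:form}. By \eqref{eq:form},
$$
\mu(|u|)^{-1}\la u,u\ra=\prod_{t=1}^r(1-q_i^{-2t})\cdot\mu(|b|)^{-1}\la b,b\ra\in1+q^{-1}\ZZ[[q^{-1}]].
$$
Computing the same quantity by \eqref{eq:orth} and comparing the top powers of $q$, we find that all $f_{b'}$ lie in $q^{-1}\ZZ[q^{-1}]$. The transition matrix is unitriangular, and the lemma follows.
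\end{proof}

\subsection{The basis $\Bup$ near $q=1$}
Let $\cO\subset\QQ(v)$ be the local ring at $v=1$, and let $U_\cO$ be the $\cO$-span of $\bB^{can}$.

\begin{proposition}\label{prop:q=1}
If $x\in U^\bA$ is homogeneous of nonzero weight, then $x\in(v-1)U_\cO$.
\end{proposition}
\begin{proof}
Recall the classical limit (\cite[\S33.1]{Lus}, \cite[\S3.4]{HK}). One has $U_\cO/(v-1)U_\cO=U(\lie n^+)$. Let $\xi$ be a highest weight vector of the simple $U_q(\lie g)$-module with dominant highest weight $\lambda$. The lattice $V_\cO=\omega(U_\cO)\xi$ is stable under $U_\cO$, $\omega(U_\cO)$ and $\bK$. The quotient $V=V_\cO/(v-1)V_\cO$ is the simple $\lie g$-module of highest weight $\lambda$, on which $-\theta_i$ and $\theta_i^-$ act as the Chevalley generators $e_i$ and $f_i$.

We use induction on the height $h$ of $|x|$. For $h=1$ it suffices to note that $E_i=c_i\theta_i$. Let $h>1$ and suppose that $x\notin(v-1)U_\cO$. Then for some $k\ge0$ the element $y=(v-1)^kx$ lies in $U_\cO$ and has a nonzero image $y_1$ in $U(\lie n^+)$. By induction $\partial_iy$ and $\partial_i^{op}y$ lie in $(v-1)U_\cO$. Dividing \eqref{eq:comm} by $c_i$, we see that $y_1$ commutes with all $f_i$ on $V$. Since $y_1$ kills the highest weight vector, $y_1V=0$.

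The contravariant form on $V$ is nondegenerate, so the transpose $y_1^t\in U(\lie n^-)$ also kills $V$. Choose $\lambda$ with $\lambda(\alpha_i^\vee)\ge h$ for all $i$. The annihilator of the highest weight vector in $U(\lie n^-)$ is the left ideal generated by the $f_i^{\lambda(\alpha_i^\vee)+1}$ \cite[Corollary~10.4]{Kac}, and it has no nonzero elements of height $h$. Thus $y_1=0$, a contradiction.
\end{proof}

\subsection{The double canonical basis}\label{subs:dcb}
In the notation of \eqref{eq:triang} put $p(z)=\sum_{K\in\bK_+}K\dm z_K$, so that $\wk xy=p(yx^-)$. Let $U'\subset U$ be the subalgebra generated by the $E_i,F_i,K_{\pm i}$ without inverses. The kernel of $p$ on $U'$ is the two-sided ideal $\mathcal I$ generated by the $K_{-i}$. Thus $p$ induces a linear section $\iota:U'/\mathcal I\to U'$.

The following is \cite[Theorems~1.3 and~1.5]{BG1} together with the definition preceding them. All sums run over $b_1,b_1'\in\Bup$ and over monomials $K\ne1$ in the $K_{\pm i}$ such that the $Q\oplus Q$-degrees match. For $b,b'\in\Bup$ there is a unique monic $\bd_{b,b'}\in\ZZ[q+q^{-1}]$ of minimal degree such that
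\begin{equation}\label{eq:d}
\bd_{b,b'}(b'b^--b^-b')\in\sum\bA_0\,\bd_{b_1,b_1'}K\dm(b_1^-b_1').
\end{equation}
There are unique bar-invariant elements $b^-\circ b'\in U'/\mathcal I$ and $b^-\bullet b'\in U'$ such that
\begin{align}
b^-\circ b'&\in\bd_{b,b'}b^-b'+\sum_{K\in\bK_+}q\ZZ[q]\,\bd_{b_1,b_1'}K\dm(b_1^-b_1'),\label{eq:circ}\\
b^-\bullet b'&\in\iota(b^-\circ b')+\sum_{K\notin\bK_+}q^{-1}\ZZ[q^{-1}]\,K\dm\iota(b_1^-\circ b_1').\label{eq:bullet}
\end{align}
The basis $\bB$ consists of all $K\dm(b^-\bullet b')$ with $K\in\bK$. Its image in $U_q(\lie g)$ is the basis $\bB_{\lie g}$ of \cite{BG1,BG2}.

\section{Wick products and a formula for $T_i$}

\subsection{Wick products}
The following rules describe the multiplication of $U$ in terms of Wick products.

\begin{proposition}\label{prop:rules}
For homogeneous $x,y\in U^+$ and $i\in I$,
\begin{align}
\wk xyE_i&=\wk x{yE_i}+c_iv^{-(\alpha_i,|y|)}K_{+i}\dm\wk{\partial_i^{op}x}y,\label{eq:RE}\\
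E_i\wk xy&=\wk x{E_iy}+c_iv^{-(\alpha_i,|y|)}K_{-i}\dm\wk{\partial_ix}y.\label{eq:LE}
\end{align}
Moreover, with $\nu(\beta,\beta')=\frac12(\beta,\beta)-\eta(\beta)-(\beta,\beta')$,
\begin{equation}\label{eq:W}
yx^-=\sum v^{\nu(|y_{(1)}|,|y_{(2)}|)}K_{0,|y_{(1)}|}\dm\wk{\partial_{y_{(1)}}x}{y_{(2)}}.
\end{equation}
\end{proposition}
\begin{proof}
Applying $\omega$ to \eqref{eq:comm} gives
\begin{equation}\label{eq:comm'}
E_ix^-=x^-E_i-c_iK_{+i}\dm(\partial_i^{op}x)^-+c_iK_{-i}\dm(\partial_ix)^-.
\end{equation}
The map $p$ commutes with right multiplication by $E_i$, so $\wk xyE_i=p(yx^-E_i)$. Substituting \eqref{eq:comm'} and using $p(\mathcal I)=0$ and \eqref{eq:diamond}, we obtain \eqref{eq:RE}.

For $y=1$, formula \eqref{eq:LE} is \eqref{eq:comm'}. Assume it for a given $y$ and all $x$. Put $m=(\alpha_i,|y|)$, $n=(\alpha_j,|y|)$ and $t=(\alpha_i,\alpha_j)$. Then
\begin{align*}
E_i(\wk xyE_j)&=E_i\wk x{yE_j}+c_jv^{-n-t}K_{+j}\dm\big(\wk{\partial_j^{op}x}{E_iy}+c_iv^{-m}K_{-i}\dm\wk{\partial_i\partial_j^{op}x}y\big),\\
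(E_i\wk xy)E_j&=\wk x{E_iyE_j}+c_jv^{-n-t}K_{+j}\dm\wk{\partial_j^{op}x}{E_iy}\\
&\qquad+c_iv^{-m-t}K_{-i}\dm\big(\wk{\partial_ix}{yE_j}+c_jv^{-n}K_{+j}\dm\wk{\partial_j^{op}\partial_ix}y\big).
\end{align*}
Since $\partial_i$ and $\partial_j^{op}$ commute, equating these expressions gives \eqref{eq:LE} for $yE_j$.

It is enough to check \eqref{eq:W} for $y=E_{i_1}\cdots E_{i_n}$. For $P\subset\{1,\dots,n\}$ let $E_P$ be the corresponding subword of $y$, and abbreviate $t_{rs}=(\alpha_{i_r},\alpha_{i_s})$. Multiply $x^-=\wk x1$ on the left by the letters of $y$, one at a time. By \eqref{eq:LE} and \eqref{eq:diamond},
$$
yx^-=\sum_Pv^{e(P)}K_{0,|E_P|}\dm\wk{\partial_{E_P}x}{E_{P^c}},\qquad
e(P)=\sum_{r<s,\ s\in P}t_{rs}-\sum_{r<s,\ r\in P,\ s\notin P}t_{rs}.
$$
On the other hand, $\Delta(y)=\sum_Pv^{2a(P)}E_P\otimes E_{P^c}$, where $a(P)$ is the sum of the $t_{rs}$ with $r<s$, $r\notin P$, $s\in P$. It remains to note that $e(P)=2a(P)+\nu(|E_P|,|E_{P^c}|)$.
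\end{proof}

Put $H_+=\bK_+U^-U^+$ and $H_-=\bK_-U^+U^-$. We call $z_1$ in \eqref{eq:triang} the \emph{constant term} of $z$.

\begin{lemma}\label{lem:char}
\begin{enumerate}[\rm(a)]
\item $\Sigma$ is a basis of $U$.
\item $\wk xy$ is the only element of $H_+\cap H_-$ with constant term $x^-y$.
\item $\omega(\wk xy)=\wk yx$ and $\wk xy^*=\wk{x^*}{y^*}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The defining relations give the first of the inclusions below, and inverting \eqref{eq:W} gives the second:
\begin{equation}\label{eq:two}
\wk xy\in x^-y+\sum_{\alpha\in Q^+\setminus0}K_{\alpha,0}U^-U^+,\qquad
\wk xy\in yx^-+\sum_{\alpha\in Q^+\setminus0}K_{0,\alpha}U^+U^-.
\end{equation}
In the term indexed by $\alpha$ the two factors have weights $-(|x|-\alpha)$ and $|y|-\alpha$. By induction on weights, $\Sigma$ is a basis, and $H_\pm$ is spanned by the $K\dm\wk b{b'}$ with $K\in\bK_\pm$. Thus the $\wk b{b'}$ form a basis of $H_+\cap H_-$, which proves (b). Both $\omega$ and ${}^*$ exchange $H_+$ with $H_-$. By the second inclusion in \eqref{eq:two}, the constant terms of $\omega(\wk xy)$ and $\wk xy^*$ are $y^-x$ and $(x^*)^-y^*$. So (c) follows from (b).
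\end{proof}

We may now apply $\omega$ to Proposition~\ref{prop:rules}, which gives
\begin{align}
\wk xyF_i&=\wk{xE_i}y+c_iv^{-(\alpha_i,|x|)}K_{-i}\dm\wk x{\partial_i^{op}y},\label{eq:RF}\\
F_i\wk xy&=\wk{E_ix}y+c_iv^{-(\alpha_i,|x|)}K_{+i}\dm\wk x{\partial_iy},\label{eq:LF}\\
x^-y&=\sum v^{\nu(|x_{(1)}|,|x_{(2)}|)}K_{|x_{(1)}|,0}\dm\wk{x_{(2)}}{\partial_{x_{(1)}}y}.\label{eq:W'}
\end{align}

\subsection{The bar involution in the basis $\Sigma$}
For $\sigma=K\dm\wk b{b'}$ write $\sigma'\prec\sigma$ if $\sigma'=KK_{\alpha,\beta}\dm\wk{b_1}{b_1'}$ with $\alpha,\beta\in Q^+$ and $|b|-|b_1|=|b'|-|b_1'|=\alpha+\beta\ne0$. This is a partial order on $\Sigma$ in which every element has finitely many predecessors. We denote the $R$-span of $\Sigma$ by $R\Sigma$.

\begin{proposition}\label{prop:bar}
\begin{enumerate}[\rm(a)]
\item If $\sigma=K\dm\wk b{b'}$, then both $K\dm(b^-b')$ and $K\dm(b'b^-)$ have the form $\sigma+\sum_{\sigma'\prec\sigma}f_{\sigma'}\sigma'$ with $f_{\sigma'}\in\QQ(q)\cap(v-1)\cO$.
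\item The element $\overline\sigma-\sigma$ is a combination of the $\sigma'\prec\sigma$ whose coefficients lie in $\QQ(q)$ and are regular at $v=\pm1$.
\item $\cO\Sigma$ is an $\cO$-algebra with the basis $\{K\dm(b^-b')\}$. It is commutative modulo $v-1$.
\end{enumerate}
\end{proposition}
\begin{proof}
In \eqref{eq:W} with $x=b$, $y=b'$ we can take $y_{(1)},y_{(2)}\in U^\bA$. The term with $|y_{(1)}|=0$ is $\wk b{b'}$. In all other terms $y_{(1)}\in(v-1)U_\cO$ by Proposition~\ref{prop:q=1}, so $\partial_{y_{(1)}}b$ lies in the $(v-1)\cO$-span of $\Bup$. The same applies to \eqref{eq:W'}. By \eqref{eq:d}, the coordinates of $b'b^-$ in the basis $\{K\dm(b_1^-b_1')\}$ lie in $\QQ(q)$, and hence so do those of $\wk b{b'}=p(b'b^-)$. This proves (a).

By (a), the transition matrices between $\Sigma$, $\{K\dm(b^-b')\}$ and $\{K\dm(b'b^-)\}$ are unitriangular over $\QQ(q)\cap\cO$. The bar involution preserves this ring and exchanges the last two bases. An element of $\QQ(q)$ which is regular at $v=1$ is also regular at $v=-1$, so (b) follows.

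Finally, $U^\bA$ is an algebra, and it is commutative modulo $v-1$ because $\overline{bb'}=b'b$. Together with (a) and \eqref{eq:diamond} this gives (c).
\end{proof}

\subsection{The action of $T_i$ on Wick products}
By \eqref{eq:decomp}, the following formula determines $T_i$ on all of $U$ (compare \cite[Theorem~A]{CLPRW}).

\begin{theorem}\label{thm:formula}
For homogeneous $x,y\in U_i$ and $r,s\ge0$,
\begin{equation}\label{eq:formula}
T_i\wk{xE_i^r}{yE_i^s}=v^{-(r+s)(\alpha_i,|x|+|y|)}K_{+i}^{-s}K_{-i}^{-r}\dm\wk{E_i^sT_i(x)}{E_i^rT_i(y)}.
\end{equation}
\end{theorem}
\begin{proof}
We begin with the case $r=s=0$.
\begin{lemma}\label{lem:base}
$T_i\wk xy=\wk{T_i(x)}{T_i(y)}$ for all $x,y\in U_i$.
\end{lemma}
\begin{proof}
Since $U_i$ is the orthogonal complement of $U^+E_i$, formula \eqref{eq:form} shows that $\Delta(U_i)\subset U^+\otimes U_i$. Induction on $|x|$ using \eqref{eq:W'} then gives $\wk x{y'}\in\sum_{\alpha\in Q^+}K_{\alpha,0}\,\omega(U_i)U^+$ for $x\in U_i$ and any $y'\in U^+$. If $y\in U_i$, the terms of \eqref{eq:W'} with $|x_{(1)}|\in\ZZ_{>0}\alpha_i$ vanish. Therefore
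$$
\wk xy\in x^-y+\sum_{\alpha\in Q^+\setminus\ZZ\alpha_i}K_{\alpha,0}\,\omega(U_i)U^+.
$$
By \eqref{eq:decomp}, $T_i(\omega(U_i))\subset U^-$ and $T_i(U^+)\subset\sum_rK_{+i}^{-r}F_i^rU^+$. Hence
$$
T_i\wk xy\in T_i(x)^-T_i(y)+\sum_{\alpha\in Q\setminus\ZZ\alpha_i}K_{\alpha,0}U^-U^+.
$$
Thus $T_i\wk xy$ lies in $H_+$ and has constant term $T_i(x)^-T_i(y)$. It equals $\omega(T_i\wk yx)$, so it lies in $H_-$ as well. Now apply Lemma~\ref{lem:char}(b).
\end{proof}

Write $E,F,c,d$ for $E_i,F_i,c_i,d_i$. Let $\Phi:U\to U$ be the linear map which sends $\wk{xE^r}{yE^s}$ to the right hand side of \eqref{eq:formula} and satisfies $\Phi(K\dm z)=T_i(K)\dm\Phi(z)$. It is well defined by \eqref{eq:decomp}, and it commutes with $\omega$. We claim that
\begin{equation}\label{eq:Phi}
\Phi(zE)=\Phi(z)T_i(E),\qquad z\in U.
\end{equation}
By \eqref{eq:diamond} we may assume that $z=\wk{xE^r}{yE^s}$. Put
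$$
m=(\alpha_i,|x|),\quad n=(\alpha_i,|y|),\quad X=T_i(x),\quad Y=T_i(y),\quad x'=\partial_i^{op}x\in U_i.
$$
Then $(\alpha_i,|X|)=-m$, $(\alpha_i,|Y|)=-n$ and $\partial_i^{op}Y=0$. By \eqref{eq:RE} and \eqref{eq:leibniz},
\begin{equation}\label{eq:zE}
zE=\wk{xE^r}{yE^{s+1}}+cv^{-n-2ds}K_{+i}\dm\big(v^{-2dr}\wk{x'E^r}{yE^s}+v^m(r)_{q_i}\wk{xE^{r-1}}{yE^s}\big).
\end{equation}
Write the left and right hand sides of \eqref{eq:Phi} as $v^{-(r+s)(m+n)}K_{+i}^{-s-1}K_{-i}^{-r}\dm A_k$, with $k=1$ and $k=2$ respectively. From \eqref{eq:zE} we get
$$
A_1=v^{-m-n}\wk{E^{s+1}X}{E^rY}+cv^{-n}\wk{E^sT_i(x')}{E^rY}+c(r)_{q_i}v^{2m-2ds}K_{-i}\dm\wk{E^sX}{E^{r-1}Y}.
$$
From $T_i(E)=K_{+i}^{-1}\dm F$, \eqref{eq:diamond} and \eqref{eq:RF} we get
$$
A_2=v^{m-n}\wk{E^sX}{E^rY}F=v^{m-n}\wk{E^sXE}{E^rY}+c(r)_{q_i}v^{2m-2ds}K_{-i}\dm\wk{E^sX}{E^{r-1}Y}.
$$
So it suffices to show that $v^mXE=v^{-m}EX+cT_i(x')$. This identity results from applying $T_i$ to $[F,x]=-cK_{-i}\dm x'$, since $T_i(F)=K_{-i}^{-1}\dm E$. This proves \eqref{eq:Phi}.

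Applying $\omega$ gives $\Phi(zF)=\Phi(z)T_i(F)$. Hence the subspace on which $\Phi=T_i$ is stable under the $\dm$-action and under right multiplication by $E$ and $F$. It contains $\wk xy$ for $x,y\in U_i$ by Lemma~\ref{lem:base}. By induction on $r+s$, using \eqref{eq:zE} and its image under $\omega$, it contains every $\wk{xE^r}{yE^s}$.
\end{proof}

\begin{corollary}\label{cor:lattice}
Let $\cL=\ZZ[q^{-1}]\Sigma$. Then $T_i(\cL)=\cL$, and there is a permutation $\tau_i$ of $\Sigma$ such that $T_i(\sigma)\in\tau_i(\sigma)+q^{-1}\cL$ for all $\sigma\in\Sigma$.
\end{corollary}
\begin{proof}
For $K\in\bK$, $b,b'\in\Bup\cap U_i$ and $r,s\ge0$, formula \eqref{eq:formula} reads
$$
T_i\big(K\dm\wk{b\star E_i^r}{b'\star E_i^s}\big)=T_i(K)K_{+i}^{-s}K_{-i}^{-r}\dm\wk{E_i^s\star T_i(b)}{E_i^r\star T_i(b')}.
$$
By Lemma~\ref{lem:strings}, the arguments of $T_i$ on the left form a basis of $\cL$ which coincides with $\Sigma$ modulo $q^{-1}\cL$. By the same lemma and \eqref{eq:BG}, so do the right hand sides.
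\end{proof}

\section{Proofs of the main results}

\subsection{Lusztig's Lemma with poles and proof of Theorem~\ref{thm:exist}}\label{subs:pf-exist}
We use the usual argument for Lusztig's Lemma \cite[24.2.1]{Lus} in the following form.

\begin{lemma}\label{lem:LL}
\begin{enumerate}[\rm(a)]
\item A nonzero bar-invariant element of $\Qb(v)\Sigma$ has a nonzero bar-invariant coordinate in the basis $\Sigma$.
\item Let $R\subset\Qb(v)$ be a bar-stable subring. Let $R_-\subset R$ be a non-unital subring such that every $f\in R$ with $\bar f=-f$ equals $g-\bar g$ for some $g\in R_-$. Let $\Sigma'\subset\Sigma$, and suppose that for each $\sigma\in\Sigma'$ the element $\bar\sigma$ lies in the $R$-span of $\Sigma'$. Then for each $\sigma\in\Sigma'$ there is a bar-invariant element
$z_\sigma\in\sigma+\sum_{\sigma'\in\Sigma',\,\sigma'\prec\sigma}R_-\sigma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
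For (a), take the coordinate at a maximal element of the support and use Proposition~\ref{prop:bar}(b). For (b), suppose that $z_{\sigma'}$ has been found for all $\sigma'\prec\sigma$ in $\Sigma'$. Then $\bar\sigma-\sigma=\sum f_{\sigma'}z_{\sigma'}$ with $f_{\sigma'}\in R$, and applying the bar involution shows that $\bar f_{\sigma'}=-f_{\sigma'}$. Write $f_{\sigma'}=g_{\sigma'}-\bar g_{\sigma'}$ with $g_{\sigma'}\in R_-$, and put $z_\sigma=\sigma+\sum g_{\sigma'}z_{\sigma'}$.
\end{proof}

The sets $S\cup\{0\}$ and $S^{-1}\cup\{\infty\}$ are disjoint. So a bar-invariant element of $R_S$ has no poles, and since it vanishes at $\infty$ it is zero. By Lemma~\ref{lem:LL}(a), the element $C^S_\sigma$ is unique if it exists.

Let $\Sigma'=\{\sigma':\sigma'\preceq\sigma\}$. By Proposition~\ref{prop:bar}(b) there is a finite set $Z\subset\Qb\setminus\{0,\pm1\}$, stable under inversion and under $\operatorname{Gal}(\Qb/\QQ)$, such that the coordinates of all $\overline{\sigma'}$, $\sigma'\in\Sigma'$, have their poles in $Z\cup\{0,\infty\}$. Let $R$ be the ring of all functions with poles in $Z\cup\{0,\infty\}$, and let $R_-=R\cap R_S$.

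Given $f\in R$ with $\bar f=-f$, let $g\in R_-$ be the sum of the principal parts of $f$ at the points of $S\cup\{0\}$. The function $f-g+\bar g$ is regular on $S\cup\{0\}$. It changes sign under the bar involution, so it is regular on $S^{-1}\cup\{\infty\}$ too. It is therefore constant, and hence zero. Thus Lemma~\ref{lem:LL}(b) applies and produces $C^S_\sigma$. Since $R_-$ depends only on $S\cap Z$, so does $C_\sigma^S$.

If $Z\subset Z'$ are finite and stable under inversion, then all choices of $S\cap Z$ have the same number of extensions to $Z'$. Hence the mean $C_\sigma$ is independent of $Z$. By uniqueness, $\gamma\in\operatorname{Gal}(\Qb/\QQ)$ sends $C_\sigma^S$ to $C_\sigma^{\gamma(S)}$. So $\gamma$ fixes $C_\sigma$, and $C_\sigma\in U$.\qed

\subsection{Symmetries of $\bC$ and proof of Theorem~\ref{thm:main}}\label{subs:pf-main}
By construction $C_\sigma$ is bar-invariant and $C_\sigma-\sigma$ is a combination of the $\sigma'\prec\sigma$. So $\bC$ is a basis. Since $q^{-1}\ZZ[q^{-1}]\subset R_S$ for all $S$, uniqueness shows that
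\begin{equation}\label{eq:integral}
z\in\sigma+q^{-1}\cL,\quad\bar z=z\quad\Longrightarrow\quad z=C_\sigma.
\end{equation}
In particular, $b=\wk1b$ and $b^-=\wk b1$ belong to $\bC$ for all $b\in\Bup$.

Let $\varphi$ be one of the linear maps $T_i$, ${}^*$, $\omega$ and $z\mapsto K\dm z$. It commutes with the bar involution. By Corollary~\ref{cor:lattice} and Lemma~\ref{lem:char}(c), there is a permutation $\tau$ of $\Sigma$ with $\varphi(\sigma)\in\tau(\sigma)+q^{-1}\cL$ for all $\sigma$. As $R_S$ is a $\ZZ[q^{-1}]$-module containing $q^{-1}$, we have $\varphi(C^S_\sigma)\in\tau(\sigma)+R_S\Sigma$. By uniqueness,
$$
\varphi(C_\sigma^S)=C^S_{\tau(\sigma)}\qquad\text{for every polarization }S.
$$
Taking the mean, with a set $Z$ which serves for both $\sigma$ and $\tau(\sigma)$, we obtain $\varphi(C_\sigma)=C_{\tau(\sigma)}$.

The central subgroup $\{K_{\alpha,\alpha}\}$ acts freely on $\bC$ by multiplication, and $U_q(\lie g)$ is the space of its coinvariants in $U$. So the image of $\bC$ is a basis of $U_q(\lie g)$. This completes the proof of Theorem~\ref{thm:main}.

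The subspaces $U^+$ and $U_q(\lie b^-)$ of $U_q(\lie g)$ are spanned by parts of this basis, the part for $U^+$ being $\Bup$. The same then holds for their images under $\Br$ and for all intersections of these images. This proves Corollary~\ref{cor:braid}.\qed

\subsection{A one-step description of $\bB$ and proof of Theorem~\ref{thm:star}}\label{subs:pf-star}
For $\sigma=K\dm\wk b{b'}$ put $\bd_\sigma=\bd_{b,b'}$ and $B_\sigma=K\dm(b^-\bullet b')$. Let $\cL_\bd=\sum_{\sigma}\ZZ[q^{-1}]\bd_\sigma\sigma$.

\begin{lemma}\label{lem:onestep}
$B_\sigma$ is the only bar-invariant element of $\bd_\sigma\sigma+q^{-1}\cL_\bd$.
\end{lemma}
\begin{proof}
Apply the bar involution of $U'/\mathcal I$ to \eqref{eq:circ}, and then apply $\iota$. Since $\iota$ sends the class of $b_1'b_1^-$ to $\wk{b_1}{b_1'}$, we get $\iota(b^-\circ b')\in\bd_{b,b'}\wk b{b'}+q^{-1}\cL_\bd$. By \eqref{eq:bullet} the same holds for $b^-\bullet b'$. The $\bd_{\sigma'}$ are bar-invariant, so $q^{-1}\ZZ[q^{-1}]\bd_{\sigma'}$ contains no nonzero bar-invariant element. Uniqueness now follows from Lemma~\ref{lem:LL}(a).
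\end{proof}

The antilinear automorphism $z\mapsto\bar z^*$ sends $b'b^-$ to $b'^*(b^*)^-$ and $K\dm(b^-b')$ to $K^*\dm((b^*)^-b'^*)$. Applying it to \eqref{eq:d} and using induction on weights, we find that $\bd_{b^*,b'^*}=\bd_{b,b'}$. By Lemma~\ref{lem:char}(c), ${}^*$ therefore permutes the elements $\bd_\sigma\sigma$. Lemma~\ref{lem:onestep} gives $B_\sigma^*=B_{\sigma^*}$, which is Theorem~\ref{thm:star}.\qed

\subsection{Parabolic subalgebras and proof of Theorem~\ref{thm:Tw}}\label{subs:pf-Tw}
Let $U_J^-$ be the subalgebra generated by the $F_j$, $j\in J$. Then $P_J=\bK U_J^-U^+$ is a subalgebra of $U$, stable under $\Br_J$, ${}^*$ and the bar involution. For $T\in\Br_J$ we have $T_w^{\pm1}T(\Bup)\subset\bC\cap T_w^{\pm1}(P_J)$ by Theorem~\ref{thm:main}. So Theorem~\ref{thm:Tw} is a consequence of the following statement, whose case $J=I$ says that $\bC=\bB$ in finite type.

\begin{theorem}\label{thm:parabolic}
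Let $W_J$ be finite, $w\in W$ and $Y=T_w^{\pm1}(P_J)$. Then $\bC\cap Y$ is a basis of $Y$ and is contained in $\bB$.
\end{theorem}
\begin{proof}
For $X\subset\Bup\times\Bup$ let $\Sigma_X$ consist of the $K\dm\wk b{b'}$ with $K\in\bK$ and $(b,b')\in X$. Let $V_X$ be the span of the corresponding elements $K\dm(b^-b')$.

\begin{lemma}\label{lem:split}
If $V_X$ is bar-stable, then $\Sigma_X$ and $\{C_\sigma:\sigma\in\Sigma_X\}$ are bases of $V_X$.
\end{lemma}
\begin{proof}
Clearly $p(V_X)\subset V_X$, so $\wk b{b'}=p(\overline{b^-b'})\in V_X$ for $(b,b')\in X$. By unitriangularity $\Sigma_X$ is a basis of $V_X$. The construction of \S\ref{subs:pf-exist} can now be carried out with $\Sigma'\subset\Sigma_X$. Hence $C_\sigma\in V_X$ for $\sigma\in\Sigma_X$, and these elements form a basis, again by unitriangularity.
\end{proof}

The lemma applies to $P_J$. So $P_J$ is spanned by a part of $\bC$, and by Theorem~\ref{thm:main} so is $Y$. The map ${}^*$ preserves $\bB$ and $\bC$ and sends $T_w^{-1}(P_J)$ to $T_{w^{-1}}(P_J)$. Thus we may assume that $Y=T_w^{-1}(P_J)$. Since $P_J$ is $\Br_J$-stable, we may also assume that $w$ is the shortest element of $W_Jw$.

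We first show that $Y=V_X$, where $X=\{(b,b'):b^-\in Y,\ b'\in Y\}$. By (S1), $T_w^{-1}(U_J^-)\subset Y\cap U^-$. By (S3) and \eqref{eq:negative}, $T_w^{-1}(U^+)\subset\bK U^-(w)(Y\cap U^+)$, and $U^-(w)\subset Y\cap U^-$. As $Y$ is an algebra containing $\bK$, it follows that $Y=\bK(Y\cap U^-)(Y\cap U^+)$. The spaces $Y\cap U^\pm$ are spanned by parts of $\bC$, because $Y$ and $U^\pm$ are. Hence $Y=V_X$. Since $Y$ is bar-stable, Lemma~\ref{lem:split} gives $\bC\cap Y=\{C_\sigma:\sigma\in\Sigma_X\}$.

Next we check that no denominators occur in $Y$.

\begin{lemma}\label{lem:ring}
$Y\cap\bA\Sigma$ is closed under multiplication.
\end{lemma}
\begin{proof}
The lattice $\bA\Sigma$ is $\Br$-stable by Corollary~\ref{cor:lattice}, so it suffices to treat $Y=P_J$. By \eqref{eq:RF} and \eqref{eq:LF}, $\bA\Sigma$ is stable under left and right multiplication by the $F_i$. Hence it is stable under left and right multiplication by $T(F_i)$ for every $T\in\Br$.

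Let $b,b'\in\Bup$ with $b^-\in U_J^-$. By (S2) for the longest element of $W_J$, the element $b^-$ is a polynomial over $\bA$ in elements of the form $T(F_j)$. Therefore $b^-b'$ and $b'b^-$ lie in $\bA\Sigma$. By unitriangularity, $P_J\cap\bA\Sigma$ is the $\bA$-span of the elements $K\dm(b^-b')$ of this kind, and it contains all the corresponding $b'b^-$. Since $U^\bA$ and $\omega(U^\bA)\cap U_J^-$ are algebras, this span is closed under multiplication.
\end{proof}

Let $(b,b')\in X$. By Lemma~\ref{lem:ring}, $b^-b'$ and $b'b^-$ lie in $\bA\Sigma_X$. By Proposition~\ref{prop:bar}(a) their coordinates lie in $\bA\cap\QQ(q)=\bA_0$. So the transition matrices between the bases $\Sigma_X$, $\{K\dm(b^-b')\}$ and $\{K\dm(b'b^-)\}$ of $Y$ are unitriangular over $\bA_0$.

This has two consequences. First, $\bd_{b,b'}=1$ for all $(b,b')\in X$, by \eqref{eq:d} and induction on weights. Second, Lemma~\ref{lem:LL}(b) applies with $\Sigma'=\Sigma_X$, $R=\bA_0$ and $R_-=q^{-1}\ZZ[q^{-1}]$. The resulting element $z_\sigma$ equals $C_\sigma$ by \eqref{eq:integral}. It involves only elements of $\Sigma_X$, on which $\bd=1$, so it equals $B_\sigma$ by Lemma~\ref{lem:onestep}.
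\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schubert}]
By Theorem~\ref{thm:Tw}, $T_w^{-1}(b)=K\dm(b_1^-\bullet b_2)$ for some $K\in\bK$ and $b_1,b_2\in\Bup$. The expansion of this element contains $K\dm(b_1^-b_2)$ with a nonzero coefficient. By (S2), $U_q(ww')=U_q(w)T_w(U_q(w'))$, so \eqref{eq:negative} gives $T_w^{-1}(b)\in\bK_-U^-(w)U_q(w')$. Here $U^-(w)$ is spanned by a part of $(\Bup)^-$ by Theorem~\ref{thm:main}, and $U_q(w')$ is spanned by $\bB(w')$. Hence $K\in\bK_-$, $b_1^-\in U^-(w)$ and $b_2\in\bB(w')$. The first component of $\deg T_w^{-1}(b)$ is zero, which forces $K=K_{0,|b_1|}^{-1}$.
\end{proof}

\section{Examples}
Let $I=\{1,2\}$, $d_1=d_2=1$, $a_{12}=a_{21}=-n<0$ and $\delta=\alpha_1+\alpha_2$. For $k\le n$ the elements of $\bB^{can}$ of weight $\alpha_1+k\alpha_2$ are the $\theta_2^{(r)}\theta_1\theta_2^{(s)}$ with $r+s=k$ \cite[\S14.5]{Lus}. Let $e_{rs}\in\Bup$ be the dual elements. By \eqref{eq:form}, $e_{rs}\in U_2$ exactly when $s=0$, and $e_{rs}\in{}_2U$ exactly when $r=0$. Also $e_{rs}\in U_1$ if $s>0$, and $e_{rs}\in{}_1U$ if $r>0$.

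\subsection{An element of $\bC$ with poles}\label{subs:poles}
From \eqref{eq:form} one finds
\begin{equation}\label{eq:e10}
e:=e_{10}=\frac{v^nE_2E_1-v^{-n}E_1E_2}{q^n-q^{-n}},\qquad\la e,e\ra=v^nf,\quad\text{where }f=\frac{q-q^{-1}}{(n)_q}.
\end{equation}
Let $\sigma=\wk ee$. Since $\partial_2e=\partial_1^{op}e=0$, formulas \eqref{eq:W} and \eqref{eq:W'} become $ee^-=\sigma+fK_{0,\delta}$ and $e^-e=\sigma+fK_{\delta,0}$. Thus
$$
\bar\sigma=\sigma+f\,(K_{\delta,0}+K_{0,\delta}),\qquad C^S_\sigma=\sigma+g_S\,(K_{\delta,0}+K_{0,\delta}),
$$
where $g_S$ is the sum of the principal parts of $f$ on $S\cup\{0\}$. The mean of the $g_S$ is $-q^{-1}$ for $n=1$, is $-(1+q^2)^{-1}$ for $n=2$, and is $f/2$ for $n\ge3$. In the last case $C_\sigma=\frac12(e^-e+ee^-)$.

\subsection{A tame element and proof of Theorem~\ref{thm:counter}}\label{subs:counter}
Let $n=3$. Since $e_{11}\in U_1\cap{}_1U$, the element $F_1e_{11}=e_{11}F_1=\wk{E_1}{e_{11}}$ is bar-invariant. It belongs to $\bC$ by \eqref{eq:integral}. Put
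$$
b=T_1^{-1}\big(K_{+1}^{-1}\dm(F_1e_{11})\big)\in\bC.
$$
By \eqref{eq:formula}, $b=T_1^{-1}(e_{11})\star E_1\in U^+$. So $b\in\Bup$, and $|b|=6\alpha_1+2\alpha_2$.

Let $\mathcal A$ be the quotient of $\cO\Sigma$ by the ideal generated by $v-1$ and all $K-1$, $K\in\bK$. By Proposition~\ref{prop:bar}(c) it is a commutative $\QQ$-algebra with the basis $\{b_1^-b_1':b_1,b_1'\in\Bup\}$. By Corollary~\ref{cor:lattice} the $T_i$ act on it. For $z\in\cO\Sigma$ let $\chi(z)$ be the coefficient of $e_{10}^-e_{12}$ in the image of $z$ in $\mathcal A$. The next two lemmas show that $T_2^2T_1(b)\notin\bB$.

\begin{lemma}
$\chi(z)\in3\ZZ$ for every $z\in\bB$.
\end{lemma}
\begin{proof}
We have $\la e_{12},\theta_2\theta_1\cdot\theta_2^{(2)}\ra=1$ and $\la e_{12},\theta_1\theta_2\cdot\theta_2^{(2)}\ra=0$. So the component of $\Delta(e_{12})$ of weight $(\delta,2\alpha_2)$ is $e_{10}\otimes E_2^2$, up to a power of $v$. By \eqref{eq:W} and \eqref{eq:e10}, the term with $K=K_{0,\delta}$ in the expansion \eqref{eq:triang} of $e_{12}e_{10}^-$ is, up to a power of $v$,
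$$
\frac{q-q^{-1}}{(3)_q}\,K_{0,\delta}\dm E_2^2.
$$
By \eqref{eq:d} and Gauss's lemma, $(3)_q$ divides $\bd_{e_{10},e_{12}}$ in $\bA_0$. So the value of $\bd_{e_{10},e_{12}}$ at $q=1$ is divisible by $3$. By \eqref{eq:circ} and \eqref{eq:bullet}, every $z\in\bB$ is an $\bA_0$-combination of the elements $\bd_{b_1,b_1'}K\dm(b_1^-b_1')$, and the assertion follows.
\end{proof}

\begin{lemma}
$\chi(T_2^2T_1(b))=2$.
\end{lemma}
\begin{proof}
All computations take place in $\mathcal A$. Write $T,E,F$ for $T_2,E_2,F_2$, and put $u_k=e_{0k}$. Then $T(E)=F$ and $T(F)=E$. By \eqref{eq:BG}, $T(e_{k0})=u_{3-k}$. Pairing $E_2e_{rs}$ with $\bB^{can}$ by means of \eqref{eq:form} and \eqref{eq:leibniz} gives
$$
Ee_{rs}=e_{r+1,s}+e_{r,s+1},\qquad r+s\le2.
$$
Hence $e_{11}=Ee_{10}-e_{20}$ and $u_k=\sum_j(-1)^j\binom kjE^{k-j}e_{j0}$. Applying $T$, we get
$$
T(e_{11})=Fu_2-u_1,\qquad T(u_k)=\sum_j(-1)^j\binom kjF^{k-j}u_{3-j}.
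$$
Since $T(F_1)=u_3^-$ and $T$ commutes with $\omega$, it follows that
\begin{align*}
T^2(F_1)&=E^3u_3^--3E^2u_2^-+3Eu_1^--u_0^-,\\
T^2(e_{11})&=F^2Eu_3-F(2Eu_2+u_3)+Eu_1+u_2.
\end{align*}
The image of $T_2^2T_1(b)$ is the product of these two elements. The part of that product whose factor from $U^-$ has weight $-\delta$ is
$$
3u_1^-E(Eu_1+u_2)+u_0^-F(2Eu_2+u_3)=3e_{01}^-E(Eu_1+u_2)+(e_{10}^-+e_{01}^-)(2e_{12}+3e_{03}).
$$
The coefficient of $e_{10}^-e_{12}$ here is $2$.
\end{proof}
This completes the proof of Theorem~\ref{thm:counter}.

\end{document}
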